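\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title[Syzygies of osculating scrolls]{Syzygies of osculating scrolls and quasi-invariants on symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

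\begin{abstract}
In this paper, we determine the number of steps for which the $k$th osculating scroll of a rational or elliptic normal curve has linear syzygies, and we give a sufficient condition for property $N_p$, linear in $p$, for curves of every genus. Our proof expresses these syzygies through a vector bundle of quasi-invariant functions on a symmetric product of the curve, and resolves that bundle using differentials of the second kind.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective complex curve $C$ of genus $g$, embedded by the complete linear series of a line bundle $L$ of degree $d$. The {\em $k$th osculating scroll} $X_k$ is the union of the osculating $k$-planes of $C$. Thus $X_0=C$, and $X_1$ is the tangent developable surface. When $g=0$, the scroll $X_k$ is the variety of binary forms of degree $d$ with a root of multiplicity at least $d-k$.

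A projective variety satisfies {\em property $N_p$} if hypersurfaces of each degree cut out a complete linear series on it, and the minimal free resolution of its ideal begins with quadrics and is linear for $p$ steps. Green proved that $X_0$ satisfies $N_p$ when $d\ge 2g+1+p$ \cite{green}. For the tangent surface of a rational curve, the exact answer is known:

\begin{thm}\label{t:known}
Suppose $g=0$, $d\ge 4$ and $p\ge1$. Then $X_1$ satisfies $N_p$ if and only if $d\ge 2p+3$.
\end{thm}

\noindent This is a theorem of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{afprw}, and other proofs were given by Raicu-Sam \cite{rs} and Park \cite{park}. It had long been sought, because it implies Green's conjecture for general canonical curves; see \cite{el-tangent}. Much less has been published about the other osculating scrolls. For $g=0$ and $d>2k$, Weyman showed that the ideal of $X_k$ is generated in degrees at most four \cite{weyman}. For arbitrary $g$, Park showed that $X_1$ satisfies $N_0$ when $d\ge 4g+3$ \cite{park}. By contrast, Green's theorem has been extended to all secant varieties by Ein, Niu and Park \cite{enp}.

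In this paper, we find the exact bound for every $k$ and $p$ in genus $0$ and in genus $1$. We also compute the first nonlinear syzygies, which form the Koszul cohomology group $K_{p,2}$.

\begin{thm}\label{t:rational}
Suppose $g=0$. Fix $k,p\ge1$, and assume $d>3k$. Then $X_k$ satisfies $N_p$ if and only if
$$d\ge (k+1)p+3k.$$
If $d=(k+1)p+3k-1$, then $K_{p,2}(X_k)\cong \Sym^{p-1}(\Sym^{k(p+2)}\CC^2)$ as representations of $\mathrm{SL}_2$.
\end{thm}

\begin{thm}\label{t:elliptic}
Suppose $g=1$. Fix $k,p\ge1$, and assume $d\ge 4k+3$. Then $X_k$ satisfies $N_p$ if and only if
$$d\ge (2k+1)(p+2)+1.$$
If $d=(2k+1)(p+2)$, then $\dim K_{p,2}(X_k)=(2k+1)(p+1)$.
\end{thm}

In both cases the proof also shows that $N_0$ holds throughout the assumed range of degrees. Notice that the coefficient of $p$ changes from $k+1$ to $2k+1$. In particular, Theorem~\ref{t:known} has no extension to all genera of the form $d\ge 2p+c(g)$. For curves of higher genus, our method gives the following sufficient condition.

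\begin{thm}\label{t:general}
Suppose $g\ge2$. Fix $k\ge 1$ and $p\ge0$. Then $X_k$ satisfies $N_p$ whenever
$$d\ge \bigl(2k+1+(k^2-1)g\bigr)\max(p+2,g)+(2k+4)g.$$
In particular, the tangent surface satisfies $N_p$ whenever $d\ge 3\max(p+2,g)+6g$.
\end{thm}

We do not claim that the bound in Theorem~\ref{t:general} is sharp.

The original proof of Theorem~\ref{t:known} uses Hermite reciprocity to pass from syzygies to a Koszul module. We work directly on the symmetric product $C_{p+2}$, following the approach to syzygies of Voisin \cite{voisin} and Ein-Lazarsfeld \cite{el-gonality}, which Park also applied to tangent surfaces \cite{park}. Several other ingredients have precedents. The comparison of consecutive scrolls goes back to Weyman \cite{weyman}. Buchsbaum-Rim complexes are used for Koszul modules in \cite{afrw,rs}, and Kodaira vanishing on $C\times C$ is used for Gaussian maps in \cite{bel}. The main new object is a vector bundle $\cQ_k$ of rank $p+1$ on $C_{p+2}$ whose first cohomology controls $K_{p,2}(X_k)$. Its construction is a global form of the integral formula for quasi-invariants of the symmetric group due to Felder-Veselov \cite{fv} and Bandlow-Musiker \cite{bm}. We prove the facts about quasi-invariants that we need.

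Section~\ref{sec:products} contains two preliminary vanishing results. In Section~\ref{sec:gauss}, we reduce property $N_p$ to the surjectivity of certain Gaussian maps on Koszul cycles. In Section~\ref{sec:quasi}, we construct $\cQ_k$, relate it to these maps, and resolve it. Section~\ref{sec:cohomology} computes its cohomology, and Section~\ref{sec:final} deduces the three theorems.

\bigskip
\noindent{\bf Notational conventions.} The following notation is fixed throughout.
\begin{itemize}
\item We write $V=H^0(C,L)$, and $K$ for the canonical bundle of $C$. Whenever $X_k$ is under discussion, we assume $d\ge 2g+k$, so that $H^1(L(-(k+1)x))=0$ for all $x\in C$.
\item The bundle of $k$-jets of $L$ is $\cP^k$, and $M_k$ is the kernel of the surjection $V\otimes\cO_C\to\cP^k$. The fiber of $M_k$ at $x$ is $H^0(L(-(k+1)x))$. We set $A_k=(L\otimes K^k)^2$.
\item For a graded $\Sym V$-module $R$, we set $K_{q,j}(R)=\Tor_q(R,\CC)_{q+j}$. The homogeneous coordinate ring of $X_k$ is $R^k$, and $K_{q,j}(X_k)=K_{q,j}(R^k)$. To prove $N_p$, it is enough to show that $R^k$ has depth at least $2$ and that $K_{q,j}(R^k)=0$ for $q\le p$ and $j\ge2$.
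\end{itemize}

\section{Line bundles on products of a curve}\label{sec:products}

The goal of this section is to record a test for ampleness on $C^n$ and to apply it to the bundles $M_k$. We begin with some standard facts about symmetric products; see \cite{el-gonality,enp}.

Let $\cD\subset C_n\times C$ be the universal divisor, and let $\pi$ be the projection to $C_n$. For a line bundle $B$ on $C$, put $\cN_B=\det\pi_*(B|_{\cD})$. Its pullback to $C^n$ is $B^{\boxtimes n}(-\sum_{i<j}\Delta_{ij})$, where the $\Delta_{ij}$ are the diagonals, and its local sections are the alternating local sections of $B^{\boxtimes n}$. Hence $H^0(\cN_B)=\wedge^nH^0(B)$, and $\cN_B$ has no higher cohomology if $H^1(B)=0$. The same statements hold for direct images when $B$ varies in a family. The canonical bundle of $C_n$ is $\cN_K$. We write $\cN_{\cO}=\cO(-\delta)$. The discriminant, which parametrizes nonreduced divisors, then has class $2\delta$.

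\begin{lemma}\label{l:ample}
Let $(a_{ij})$ be a positive semidefinite symmetric $n\times n$ integer matrix, and let $B_1,\ldots,B_n$ be line bundles on $C$. Put $c_i=g\,a_{ii}+\sum_{j\ne i}a_{ij}$. The line bundle
$$(B_1\boxtimes\cdots\boxtimes B_n)\Bigl(-\sum_{i<j}a_{ij}\Delta_{ij}\Bigr)$$
is ample if $\deg B_i>c_i$ for all $i$. It has no higher cohomology if $\deg B_i>2g-2+c_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $f_i$ be the class of a fiber of the $i$th projection. Suppose first that $a_{ij}=q_iq_j$ for integers $q_i$. Then $\sum c_if_i-\sum_{i<j}a_{ij}\Delta_{ij}$ is numerically the pullback of the theta class under $(z_1,\ldots,z_n)\mapsto\cO_C(\sum q_iz_i)$, so it is nef. Every positive semidefinite matrix is a limit of nonnegative combinations of such matrices, so this class is nef in general. Adding an ample class gives the first statement. The second follows by Kodaira vanishing.
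\end{proof}

\begin{lemma}\label{l:kernel}
Let $m\ge0$, and let $B$ be a line bundle on $C$. Then $H^1(\wedge^mM_k\otimes B)=0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $g=0$ and $\deg B\ge m(k+1)-1$;
\item $g=1$, $d>2(k+1)$ and $\deg B>2m(k+1)$;
\item $d>3g+m+k-2$ and $\deg B>2g-2+g(k+1)^2+m(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g=0$, then $M_k\cong\cO(-k-1)^{\oplus(d-k)}$, which gives (i). In general, write $(z_1,\ldots,z_m,x)$ for a point of $C^m\times C$. The cohomology of $M_k^{\otimes m}\otimes B$ is that of $(L^{\boxtimes m}\boxtimes B)(-(k+1)\sum\Delta_{z_ix})$. Lemma~\ref{l:ample}, for the matrix of the quadratic form $(k+1)\sum(z_i+x)^2$, gives (ii).

Similarly, we have
\begin{equation}\label{eq:push}
H^j(C,\wedge^mM_k\otimes B)=H^j\bigl(C_m\times C,(\cN_L\boxtimes B)(-(k+1)\cD)\bigr).
\end{equation}
This group injects into the cohomology of the pullback to $C^m\times C$. Lemma~\ref{l:ample}, for the form $(\sum z_i+(k+1)x)^2$, gives (iii).
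\end{proof}

\section{Koszul cycles and Gaussian maps}\label{sec:gauss}

In this section we compare the syzygies of $X_k$ with those of $X_{k-1}$, for $k\ge1$. The main result is Proposition~\ref{p:reduction}.

The ring $R^k$ is the image of $\Sym V$ in $\bigoplus_jH^0(\Sym^j\cP^k)$. The kernel of $\cP^k\to\cP^{k-1}$ is $L\otimes K^k$, and multiplication by its square defines a submodule
$$J^k=\bigoplus_{j\ge2}H^0(\Sym^{j-2}\cP^k\otimes A_k)\ \subset\ \bigoplus_{j}H^0(\Sym^j\cP^k).$$

\begin{lemma}\label{l:double}
The kernel of $R^k\to R^{k-1}$ is contained in $J^k$.
\end{lemma}

\begin{proof}
Let $v(x)\in V^\vee$ be a local lift of the embedding of $C$, so that the cone over $X_k$ is parametrized by $\sum_{a=0}^kt_av^{(a)}(x)$. Suppose a form $f$ vanishes identically for $t_k=0$. Differentiating this identity in $t_0,\ldots,t_{k-1}$ shows that, along $t_k=0$, the differential $df$ kills $v,\ldots,v^{(k-1)}$. Differentiating in $x$ then gives $t_{k-1}\,df(v^{(k)})=0$. So the pullback of $f$ is divisible by $t_k^2$.
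\end{proof}

\begin{lemma}\label{l:J}
We have $K_{q,2}(J^k)=H^0(\wedge^qM_k\otimes A_k)$. If $H^1(A_k)=H^1(\wedge^{q+1}M_k\otimes A_k)=0$, then $K_{q,j}(J^k)=0$ for all $j\ge3$.
\end{lemma}

\begin{proof}
Let $\mathcal Z^{q,a}$ be the kernel of the Koszul differential on $\wedge^qV\otimes\Sym^a\cP^k$. Then $\mathcal Z^{q,0}=\wedge^qM_k$, which gives the first statement. Since $V$ generates $\cP^k$, for $a\ge1$ there are exact sequences
$$0\to\mathcal Z^{q+1,a-1}\to\wedge^{q+1}V\otimes\Sym^{a-1}\cP^k\to\mathcal Z^{q,a}\to0.$$
Hence $K_{q,a+2}(J^k)$ injects into $H^1(\mathcal Z^{q+1,a-1}\otimes A_k)$. For $a=1$, this group is zero by assumption. For $a\ge2$, the same sequences show that $\mathcal Z^{q+1,a-1}$ is globally generated, so the group is zero because $H^1(A_k)=0$.
\end{proof}

\begin{defn}\label{d:gauss}
Let $Z^k_q$ be the kernel of the Koszul differential $\partial\colon\wedge^{q+1}V\otimes V\to\wedge^qV\otimes R^k_2$. If $\sigma\in Z_q^{k-1}$, then by Lemma~\ref{l:double} the element $\partial\sigma\in\wedge^qV\otimes R^k_2$ is a Koszul cycle of $J^k$. We call the resulting map
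$$\gamma_{k,q}\colon Z^{k-1}_q\longrightarrow H^0(\wedge^qM_k\otimes A_k)$$
the {\em Gaussian map} on Koszul cycles.
\end{defn}

We will need a local description of this map. Regard a quadric as a symmetric section $f(x,y)$ of $L\boxtimes L$. Its order along the diagonal is even, and it vanishes on $X_{k-1}$ exactly when $\partial_x^a\partial_y^bf$ vanishes on the diagonal for all $a,b\le k-1$. This means that the order is at least $2k$. In that case, the image of $f$ in $J^k_2=H^0(A_k)$ is a fixed nonzero multiple of the coefficient of $(y-x)^{2k}$.

Now regard $\sigma\in\wedge^{q+1}V\otimes V$ as a section of $L^{\boxtimes(q+2)}$, and write $z=(z_1,\ldots,z_q)$. Up to a nonzero constant,
\begin{equation}\label{eq:partial}
\partial\sigma(z;x,y)=\sigma(z,x;y)+\sigma(z,y;x).
\end{equation}
Thus $\sigma\in Z_q^{k-1}$ if and only if \eqref{eq:partial} vanishes to order at least $2k$ along $x=y$, and $\gamma_{k,q}$ takes the coefficient of $(y-x)^{2k}$. For $q=0$, this is the classical Gaussian map of order $2k$ on quadrics.

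\begin{prop}\label{p:reduction}
Let $p\ge0$ and $d\ge 2g+1+p$. Suppose that for each $i=1,\ldots,k$,
\begin{enumerate}[(a)]
\item $H^1(\wedge^mM_i\otimes A_i)=0$ for $0\le m\le p+1$, and
\item $\gamma_{i,q}$ is surjective for $0\le q\le p$.
\end{enumerate}
Then $X_k$ satisfies $N_p$. Moreover, for $i=1,\ldots,k$ there are exact sequences
\begin{equation}\label{eq:next}
0\to\coker\gamma_{i,p+1}\to K_{p+1,2}(R^i)\to K_{p+1,2}(R^{i-1})\to0.
\end{equation}
\end{prop}

\begin{proof}
Since $\gamma_{i,0}$ is surjective, the kernel of $R^i\to R^{i-1}$ contains $J^i_2$. By Lemma~\ref{l:J} with $q=0$, the module $J^i$ is generated in degree $2$. So Lemma~\ref{l:double} gives an exact sequence
$$0\to J^i\to R^i\to R^{i-1}\to0.$$
By Green's theorem \cite{green}, $R^0$ has depth $2$ and $K_{q,j}(R^0)=0$ for $q\le p$ and $j\ge2$. The module $J^i$ is the full module of twisted global sections of a line bundle on $\PP(\cP^i)$, so it has depth at least $2$. Hence so does each $R^i$.

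In the long exact sequence of Koszul cohomology, the connecting map $K_{q+1,1}(R^{i-1})\to K_{q,2}(J^i)$ is induced by $\gamma_{i,q}$. Also $K_{q,j}(J^i)=0$ for $q\le p$ and $j\ge3$, by Lemma~\ref{l:J}. Property $N_p$ now follows by induction on $i$, and \eqref{eq:next} follows from $K_{p,3}(J^i)=0$.
\end{proof}

In higher genus, the next lemma will allow us to check (b) for a single value of $q$.

\begin{lemma}\label{l:down}
Suppose that $1\le q\le\operatorname{rank}M_k$, and that $H^1(\wedge^qM_k\otimes L\otimes K^j)=0$ for $k\le j\le 2k$. If $\gamma_{k,q}$ is surjective, then so is $\gamma_{k,q-1}$.
\end{lemma}

\begin{proof}
Contracting the exterior factor with an element of $V^\vee$ anticommutes with $\partial$. So it suffices to show that the two maps
$$V^\vee\otimes H^0(\wedge^qM_k\otimes A_k)\to H^0(M_k^\vee\otimes\wedge^qM_k\otimes A_k)\to H^0(\wedge^{q-1}M_k\otimes A_k)$$
are surjective. The first is surjective because $(\cP^k)^\vee\otimes A_k$ is filtered by the line bundles $L\otimes K^j$ for $k\le j\le2k$. The second is induced by a split surjection of bundles.
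\end{proof}

\section{The bundle of quasi-invariants}\label{sec:quasi}

In this section, we realize $\gamma_{k,p}$ as the map on global sections of a surjection of sheaves, and then resolve the kernel. We fix $p\ge0$, put $n=p+2$, and work on $C_n$. Local computations take place in the analytic topology.

Differentiation along $C$ defines an $\cO_{C_n}$-linear map
\begin{equation}\label{eq:derivative}
\pi_*\cO_{(k+1)\cD}\longrightarrow\pi_*(K|_{k\cD})
\end{equation}
between bundles of ranks $(k+1)n$ and $kn$. On the fiber over a divisor $D$, it is the direct sum of the maps $\CC[t]/t^{(k+1)m}\to\CC[t]/t^{km}$ given by $d/dt$, where $m$ runs over the multiplicities in $D$. So it is surjective.

\begin{defn}
We write $\tQ_k$ for the kernel of \eqref{eq:derivative}, a vector bundle of rank $n$. It contains the constants $\cO_{C_n}$, and these are split off by restricting to $\cD$ and taking the trace. We define the {\em bundle of quasi-invariants} to be $\cQ_k=\tQ_k/\cO_{C_n}$.
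\end{defn}

A local section $\Phi$ of $\pi_*\cO_{\cD}$ determines local functions $\Phi_1,\ldots,\Phi_n$ on $C^n$, namely its values at the $n$ points of the divisor.

\begin{lemma}\label{l:quasi}
Restriction to $\cD$ identifies $\tQ_k$ with the subsheaf of those $\Phi\in\pi_*\cO_{\cD}$ such that $\Phi_i-\Phi_j$ vanishes to order at least $2k+1$ along $\Delta_{ij}$ for all $i\ne j$. Moreover, $\det\cQ_k\cong\cO(-(2k+1)\delta)$.
\end{lemma}

\begin{proof}
Membership in this subsheaf can be tested away from codimension $2$, and $\tQ_k$ is locally free. So we may work near a divisor that is reduced except for at most one double point. There, both sheaves are direct sums indexed by the points of the divisor, and a simple point contributes the constants to each.

Near a double point, $\cD$ has equation $w=(t-z_1)(t-z_2)$. Put $c=(z_1+z_2)/2$. The functions $1$ and $\int_c^tw^k\,dt$ are sections of the corresponding rank $2$ summand of $\tQ_k$. They are independent in the fiber over $z_1=z_2$, so they form a basis. Their restrictions to $\cD$ are $1$ and a nonzero multiple of $(z_1-z_2)^{2k}(t-c)$, which form a basis of the corresponding summand of the stated subsheaf.

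This also shows that the determinant of $\tQ_k\to\pi_*\cO_{\cD}$ vanishes to order $k$ along the discriminant, which gives the last statement.
\end{proof}

Let $\nu\colon C_p\times C\to C_n$ be the finite map $(D,x)\mapsto D+2x$. On $C_p\times C$, put $\cL_k=(\cN_L\boxtimes A_k)(-(k+1)\cD)$. By \eqref{eq:push}, the cohomology of $\cL_k$ is that of $\wedge^pM_k\otimes A_k$.

\begin{prop}\label{p:sequence}
We have $H^0(\tQ_k\otimes\cN_L)=Z^k_p$. For $k\ge1$, there is an exact sequence
$$0\to\tQ_k\otimes\cN_L\to\tQ_{k-1}\otimes\cN_L\to\nu_*\cL_k\to0$$
whose last map induces $\gamma_{k,p}$ on global sections.
\end{prop}

\begin{proof}
Let $\vartheta$ be a local generator of $\cN_L$, regarded as an alternating section of $L^{\boxtimes n}$ with simple zeros on the diagonals. Since $\cD\cong C_{n-1}\times C$, the local sections $\sigma=\Phi\vartheta$ of $\pi_*\cO_{\cD}\otimes\cN_L$ are the local sections of $L^{\boxtimes n}$ that alternate in the first $n-1$ variables and vanish on all diagonals. Globally, these form $Z^0_p$. Formula \eqref{eq:partial} becomes
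\begin{equation}\label{eq:difference}
\partial\sigma(z;x,y)=\vartheta(z,x,y)\,\bigl(\Phi(y)-\Phi(x)\bigr).
\end{equation}
By Lemma~\ref{l:quasi}, this vanishes to order at least $2k+2$ along $x=y$ if and only if $\Phi\in\tQ_k$. This proves the first statement. It also shows that taking the coefficient of $(y-x)^{2k}$ defines a map $\tQ_{k-1}\otimes\cN_L\to\nu_*(\cN_L\boxtimes A_k)$ that induces $\gamma_{k,p}$ and has kernel $\tQ_k\otimes\cN_L$.

It remains to find the image near a point $D_0\in C_n$. A section of $\tQ_{k-1}$ is represented, near each point of the support of $D_0$, by a function whose derivative along $C$ is $h\,w^{k-1}dt$. Here $w$ is the local equation of $\cD$. The holomorphic function $h$ on $C_n\times C$ is arbitrary, and may be chosen independently at the different points of $D_0$. Up to constants,
$$\Phi(y)-\Phi(x)=\int_x^yh(t)\,(t-x)^{k-1}(t-y)^{k-1}\prod_l(t-z_l)^{k-1}\,dt,$$
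where the product is over those $z_l$ that are near $x$. So the coefficient of $(y-x)^{2k}$ in \eqref{eq:difference} is
$$h(x)\prod_l(x-z_l)^{k+1}$$
times a local generator of $\cN_L\boxtimes A_k$. In other words, it is $h(x)$ times a local generator of $\cL_k$. Since $(D,x)\mapsto(D+2x,x)$ is a closed embedding of $C_p\times C$ in $C_n\times C$, every local function on $C_p\times C$ arises as $h(x)$. So the image is $\nu_*\cL_k$.
\end{proof}

\begin{cor}\label{c:les}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item If $H^1(\cQ_k\otimes\cN_L)=0$, then $\gamma_{k,p}$ is surjective.
\item We have $H^j(\cQ_k\otimes\cN_L)=0$ for $j\ge3$.
\item Suppose $H^1(\wedge^pM_i\otimes A_i)=0$ for $1\le i\le k$. Then $H^2(\cQ_k\otimes\cN_L)=0$. If in addition $d\ge 2g+1+p$ and $\gamma_{i,p}$ is surjective for $1\le i<k$, then
$$H^1(\cQ_k\otimes\cN_L)\cong\coker\gamma_{k,p}.$$
\end{enumerate}
\end{cor}

\begin{proof}
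Since $\cN_L$ has no higher cohomology, we may replace $\cQ_k$ by $\tQ_k$. By \eqref{eq:push}, we have $H^j(\tQ_0\otimes\cN_L)=H^j(C,\wedge^{p+1}M_0\otimes L)$. This is zero for $j\ge2$. For $j=1$ it is the group $K_{p,2}$ of the section ring of $L$, which is zero for $d\ge2g+1+p$ by Green's theorem. All three statements now follow from Proposition~\ref{p:sequence}, by induction on $k$.
\end{proof}

Next we resolve $\cQ_k$, for $k\ge1$. Put
$$E=\pi_*\bigl(K((k+1)\cD)\bigr),\qquad U=\pi_*\bigl(\cO(k\cD)/\cO\bigr),\qquad \Lambda_L=\cN_L(-(2k+1)\delta).$$
The fiber of $U$ over $D$ consists of the polar parts of functions with poles bounded by $kD$. Let $G\subset E$ consist of the differentials whose polar part is the derivative of a section of $U$. These are differentials of the second kind.

\begin{lemma}\label{l:resolution}
There is an exact sequence of vector bundles
\begin{equation}\label{eq:G}
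0\to H^0(K)\otimes\cO\to G\to U\to0,
\end{equation}
and a resolution $0\to T_p\to\cdots\to T_0\to\cQ_k\otimes\cN_L\to0$, where
$$T_l=\Lambda_L\otimes\Sym^lG\otimes\wedge^{p-l}E.$$
\end{lemma}

\begin{proof}
Under the residue pairing, the transpose of \eqref{eq:derivative} is, up to sign, the derivative
$$U\to\pi_*\bigl(K((k+1)\cD)/K\bigr).$$
It is therefore an inclusion of bundles with cokernel $\tQ_k^\vee$. The subbundle $\cQ_k^\vee\subset\tQ_k^\vee$ is the image of the polar parts with total residue zero. By Serre duality, these polar parts form the bundle $E/(H^0(K)\otimes\cO)$. We obtain \eqref{eq:G} and an exact sequence $0\to G\to E\to\cQ_k^\vee\to0$.

The $p$th exterior power of this sequence resolves $\wedge^p\cQ_k^\vee$ by the bundles $\Sym^lG\otimes\wedge^{p-l}E$. Since $\cQ_k$ has rank $p+1$, Lemma~\ref{l:quasi} gives $\wedge^p\cQ_k^\vee\otimes\Lambda_L\cong\cQ_k\otimes\cN_L$.
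\end{proof}

\section{Cohomology of the bundle of quasi-invariants}\label{sec:cohomology}

Having resolved $\cQ_k\otimes\cN_L$, we now study its first cohomology. We keep the notation $n=p+2$, and assume $k\ge1$. We first treat the case $g\le1$, where we put
$$d_p=\begin{cases}(k+1)p+3k&\text{if }g=0,\\(2k+1)(p+2)+1&\text{if }g=1.\end{cases}$$

Suppose $g\le1$. Fix a line bundle $B$ of degree $n$, and let $P=|B|\subset C_n$, a projective space of dimension $r=n-g$. On $P\times C$ we have $\cO(\cD)=\cO(1)\boxtimes B$. It follows that
$$\cN_L|_P=\cO(e),\qquad \Lambda_L|_P=\cO(\lambda),$$
where $e=d-(n+g-1)$ and $\lambda=d-(2k+2)(n+g-1)$. If $g=0$, then $P=C_n$. If $g=1$, the next lemma lets us work on $P$ as well.

\begin{lemma}\label{l:fiber}
If $g=1$ and $d>0$, then for all $j$,
$$h^j(C_n,\cQ_k\otimes\cN_L)=\frac dn\,h^j(P,\cQ_k|_P(e)).$$
\end{lemma}

\begin{proof}
Let $u\colon C_n\to\Pic^n(C)$ be the Abel map. Translating $B$ defines an \'etale map $\phi\colon C\to\Pic^n(C)$ of degree $n^2$, and translating divisors identifies the base change of $u$ along $\phi$ with $C\times P\to C$. The bundles $\cQ_k$ and $\cO(\delta)$ are equivariant under translations. So $\cQ_k$ pulls back to $\cO\boxtimes\cQ_k|_P$, while $\cN_L$ pulls back to $B'\boxtimes\cO(e)$ with $\deg B'=nd$. Therefore
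$$\phi^*R^ju_*(\cQ_k\otimes\cN_L)\cong B'\otimes H^j(P,\cQ_k|_P(e)).$$
It follows that $R^ju_*(\cQ_k\otimes\cN_L)$ has no first cohomology, and that its degree is $\frac dn\,h^j(P,\cQ_k|_P(e))$. Now apply Riemann-Roch and the Leray spectral sequence.
\end{proof}

\begin{prop}\label{p:low}
Suppose $g\le1$.
\begin{enumerate}[(i)]
\item If $d\ge d_p$, then $H^1(\cQ_k\otimes\cN_L)=0$.
\item Suppose $p\ge1$ and $d=d_p-1$. If $g=0$, then $H^1(\cQ_k\otimes\cN_L)\cong\Sym^{p-1}(\Sym^{kn}\CC^2)$. If $g=1$, then this group has dimension $(2k+1)(p+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We restrict all bundles to $P$. Then $E$ is a sum of copies of $\cO(k+1)$. Put $W=H^0(B^k)$, and let
$$G_0=\pi_*\cO(k\cD)/\cO=(W\otimes\cO(k))/\cO.$$
Differentiation embeds $G_0$ in $G$. By \eqref{eq:G}, the quotient is an extension of $H^1(\cO_C)\otimes\cO$ by $H^0(K)\otimes\cO$, so it is trivial of rank $2g$. Therefore $T_l$ has a filtration whose quotients are sums of copies of
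$$\Sym^aG_0\otimes\cO\bigl(\lambda+(k+1)(p-l)\bigr),$$
where $a=l$ if $g=0$, and $0\le a\le l$ if $g=1$. We resolve these quotients by
\begin{equation}\label{eq:sym}
0\to\Sym^{a-1}W\otimes\cO((a-1)k)\to\Sym^aW\otimes\cO(ak)\to\Sym^aG_0\to0,
\end{equation}
in which the first term is absent for $a=0$.

Every line bundle that appears in this way has degree at least $\lambda+(p-1)k+(p-l)$ if $g=0$, and at least $\lambda+(p-l)$ if $g=1$. In both cases, this lower bound equals
\begin{equation}\label{eq:twist}
(d-d_p)-r+(p-l).
\end{equation}
If $d\ge d_p$, then none of these line bundles has higher cohomology. The same is then true of every $T_l$, and of $\cQ_k|_P(e)$. With Lemma~\ref{l:fiber}, this proves (i).

Now let $p\ge1$ and $d=d_p-1$. By \eqref{eq:twist}, the bundles $T_l$ with $l<p$ still have no higher cohomology, so
$$H^1(P,\cQ_k|_P(e))\cong H^{p+1}(P,T_p).$$

\textit{Case $g=0$.} Here $p+1=r-1$ and $T_p=\Sym^pG_0\otimes\cO(\lambda)$. After twisting \eqref{eq:sym} by $\cO(\lambda)$, its first term is $\Sym^{p-1}W\otimes\cO(-r-1)$, and its second term has no higher cohomology. Hence $H^{r-1}(T_p)\cong\Sym^{p-1}W$, where $W=\Sym^{kn}\CC^2$.

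\textit{Case $g=1$.} Here $p+1=r$ and $\lambda=-r-1$. The bundle $T_p$ surjects onto $\Sym^p\CC^2\otimes\cO(-r-1)$. The kernel is filtered by the pieces with $a\ge1$, which have $H^r=0$ by \eqref{eq:sym}. So $h^r(T_p)=p+1$. Since $d/n=2k+1$, Lemma~\ref{l:fiber} gives the result.
\end{proof}

In higher genus, we replace the computation on $P$ by Lemma~\ref{l:ample}.

\begin{prop}\label{p:high}
Suppose $n\ge g\ge2$ and
\begin{equation}\label{eq:bound}
d\ge\bigl(2k+1+(k^2-1)g\bigr)n+(2k+4)g.
\end{equation}
Then $H^1(\cQ_k\otimes\cN_L)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:resolution}, it suffices to show that $H^{l+1}(T_l)=0$ for $0\le l\le p$. Fix $l$, and put $b=p-l$. The main step is the following.

\begin{claim}\label{c:key}
If $X$ is an effective divisor on $C$ of degree $a\le l$, then $H^j(C_n,\Lambda_{L(kX)}\otimes\wedge^bE)=0$ for $j>l-a$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:key}]
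Since $K((k+1)D)$ is nonspecial for every $D\in C_n$, these are the cohomology groups of a line bundle $\mathcal M$ on $C_n\times C_b$. Its pullback to $C^n\times C^b$, with coordinates $z_i$ and $y_j$, is
$$\bigl(L(kX)^{\boxtimes n}\boxtimes K^{\boxtimes b}\bigr)\Bigl(-(2k+2)\sum_{i<i'}\Delta_{z_iz_{i'}}+(k+1)\sum_{i,j}\Delta_{z_iy_j}-\sum_{j<j'}\Delta_{y_jy_{j'}}\Bigr).$$

Suppose first that $b\le l-a$. The restriction of $\mathcal M$ to $C_n\times\{Y\}$ is $\Lambda_{L'}$, where $L'=L(kX+(k+1)Y)$. By \eqref{eq:bound}, we have $\deg L'>2g-2+(2k+1)(n+g-1)$. So Lemma~\ref{l:ample}, for the form $(2k+1)(\sum z_i)^2$, shows that $\Lambda_{L'}\otimes\cN_K^{-1}$ is ample. By Kodaira vanishing, $\mathcal M$ has no higher direct images on $C_b$. Hence $H^j(\mathcal M)=0$ for $j>b$, as required.

Suppose next that $b>l-a$. Then $a+2b>p$, and so
\begin{equation}\label{eq:gain}
ka+(k+1)b\ge n-1.
\end{equation}
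We apply Lemma~\ref{l:ample} to the pullback of $\mathcal M$, using the positive semidefinite form
$$\Bigl((k+1)\sum z_i-\sum y_j\Bigr)^2+(k^2-1)\Bigl(n\sum z_i^2-\bigl(\textstyle\sum z_i\bigr)^2\Bigr).$$
Its off-diagonal entries are $2k+2$, $-(k+1)$ and $1$, as needed. The condition on the factors $y_j$ is $(k+1)n>g+b-1$, which holds because $n\ge g$ and $n>b$. The condition on the factors $z_i$ is
$$d+ka>2g-2+g\bigl(2k+2+(k^2-1)n\bigr)+(2k+2)(n-1)-(k+1)b,$$
which follows from \eqref{eq:bound} and \eqref{eq:gain}. So in this case $\mathcal M$ has no higher cohomology at all.
\end{proof}

We return to the proposition. Let $a\le l$, and let $\cD_1,\ldots,\cD_a$ be the pullbacks of $\cD$ to $C_n\times C^a$. For $I\subset\{1,\ldots,a\}$, put
$$\mathcal F_I=\Lambda_L\otimes\wedge^bE\otimes\cO\Bigl(k\sum_{i\in I}\cD_i\Bigr).$$
Applying Claim~\ref{c:key} to the fibers over $C^{|I|}$ shows that $\mathcal F_I$ has no cohomology on $C_n\times C^{|I|}$ in degrees above $l$. On $C_n\times C^a$, it therefore has none in degrees above $l+a-|I|$.

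The sheaves $\cO(k\cD_i)/\cO$ are flat over $C_n$. So the $\mathcal F_I$, placed in homological degree $a-|I|$, form a resolution of $\Lambda_L\otimes\wedge^bE\otimes\bigotimes_i(\cO(k\cD_i)/\cO)$. The support of this sheaf is finite over $C_n$, and pushing forward gives
$$H^j(C_n,\Lambda_L\otimes\wedge^bE\otimes U^{\otimes a})=0\qquad\text{for }j>l.$$
Finally, by \eqref{eq:G}, the bundle $\Sym^lG$ is filtered by sums of copies of $\Sym^aU$ with $a\le l$, and $\Sym^aU$ is a direct summand of $U^{\otimes a}$. Hence $H^{l+1}(T_l)=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

We now feed the computations of Section~\ref{sec:cohomology} into Proposition~\ref{p:reduction}.

\begin{proof}[Proof of Theorems~\ref{t:rational} and~\ref{t:elliptic}]
\textit{Sufficiency.} Let $p\ge0$ and $d\ge d_p$. Then $d\ge2g+1+p$. We check hypothesis (a) of Proposition~\ref{p:reduction} using Lemma~\ref{l:kernel}. If $g=0$, then
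$$\deg A_i\ge2d-4k\ge(p+1)(k+1)-1.$$
If $g=1$, then $d>2(k+1)$ and $\deg A_i=2d>2(p+1)(k+1)$. The number $d_p$ increases with both $k$ and $p$, so hypothesis (b) follows from Proposition~\ref{p:low}(i) and Corollary~\ref{c:les}(i). Hence $X_k$ satisfies $N_p$.

\textit{The first nonlinear syzygies.} For the rest of the proof, let $p\ge1$ and $d_{p-1}\le d<d_p$, and assume $d>3k$ if $g=0$. These inequalities imply $d\ge p+k+1+2g$. They also imply
$$2(d-1)-4k\ge p(k+1)-1\ \text{ if }g=0,\qquad d-1>(k+1)\max(2,p)\ \text{ if }g=1.$$
So by Lemma~\ref{l:kernel}, the vanishing $H^1(\wedge^pM_i\otimes A_i)=0$ holds for all $i\le k$ and for every line bundle of degree at least $d-1$ in place of $L$. Thus Corollary~\ref{c:les}(iii) applies to all such line bundles.

By the first part of the proof, Proposition~\ref{p:reduction} applies with $p-1$ in place of $p$. Since $K_{p,2}(R^0)=0$, the sequences \eqref{eq:next} give a filtration of $K_{p,2}(X_k)$ with quotients $\coker\gamma_{i,p}$ for $i=1,\ldots,k$.

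Suppose $d=d_p-1$. Then $d$ satisfies the bound of Proposition~\ref{p:low}(i) for every $i<k$, so the maps $\gamma_{i,p}$ with $i<k$ are surjective. Hence
$$K_{p,2}(X_k)\cong\coker\gamma_{k,p}\cong H^1(\cQ_k\otimes\cN_L),$$
and this group is computed in Proposition~\ref{p:low}(ii). When $g=0$, every construction we have made is $\mathrm{SL}_2$-equivariant. This proves the last statement of each theorem.

\textit{Necessity.} Since $N_p$ implies $N_{p-1}$, it suffices to show that $K_{p,2}(X_k)\ne0$ for each $d$ in the range above. Suppose instead that this group is zero. Then every $\gamma_{i,p}$ with $i\le k$ is surjective, so $H^1(\cQ_k\otimes\cN_L)=0$ by Corollary~\ref{c:les}(iii).

Now apply Corollary~\ref{c:les} to a line bundle of degree $d+1-j$, for $2\le j\le r$. This degree is at least $2g+k$. Using part (iii) for $j=2$ and part (ii) for $j\ge3$, together with Lemma~\ref{l:fiber} if $g=1$, we obtain
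$$H^j\bigl(P,\cQ_k|_P(e+1-j)\bigr)=0\qquad\text{for all }j\ge1.$$
In other words, $\cQ_k|_P$ is $(e+1)$-regular in the sense of Castelnuovo and Mumford. So $H^1(P,\cQ_k|_P(e'))=0$ for all $e'\ge e$. Since $d\le d_p-1$, this contradicts Proposition~\ref{p:low}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Increasing $p$ to $g-2$ if necessary, we may assume that $n=p+2\ge g$, so that the hypothesis is \eqref{eq:bound}. This inequality implies
$$d>3g+n+k\qquad\text{and}\qquad d>2g-2+g(k+1)^2+(n-1)(k+1).$$
By Lemma~\ref{l:kernel}(iii), we get $H^1(\wedge^mM_i\otimes B)=0$ for all $i\le k$, all $m\le p+1$, and all $B$ of degree at least $d$. Taking $B=A_i$ gives hypothesis (a) of Proposition~\ref{p:reduction}.

By Proposition~\ref{p:high} and Corollary~\ref{c:les}(i), the map $\gamma_{i,p}$ is surjective for each $i\le k$. The rank of $M_i$ is $d-g-i\ge p$. Taking $B=L\otimes K^j$ above, we may therefore apply Lemma~\ref{l:down} repeatedly. This gives hypothesis (b).
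\end{proof}

Theorem~\ref{t:known} is the case $k=1$ of Theorem~\ref{t:rational}. We close by stating the case $p=1$ in terms of equations.

\begin{cor}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item For $d>3k$, the ideal of binary forms of degree $d$ with a root of multiplicity at least $d-k$ is generated by quadrics if and only if $d>4k$. For $d=4k$, it has exactly one minimal cubic generator, which may be taken to be an $\mathrm{SL}_2$-invariant.
\item For $d\ge4k+3$, the ideal of the $k$th osculating scroll of an elliptic normal curve of degree $d$ is generated by quadrics if and only if $d>6k+3$. For $d=6k+3$, it has exactly $4k+2$ minimal cubic generators.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $d\ge d_0$, so $N_0$ holds, and $N_1$ is equivalent to generation by quadrics. The minimal cubic generators are counted by $K_{1,2}(X_k)$. Now apply Theorems~\ref{t:rational} and~\ref{t:elliptic} with $p=1$.
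\end{proof}

\end{document}
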